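\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Block structure in directed networks with reciprocal stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large directed networks whose sufficient statistics are the densities of edges, reciprocal edges and reciprocal $p$-stars. The entropy maximizers were known to have finitely many blocks, with no explicit bound, and were believed to have two. We show that they have at most five blocks in the microcanonical ensemble and at most three in the canonical ensembles, for every $p$ and for general convex statistics of the reciprocal degrees. This gives exact finite dimensional expressions for the limiting entropy and conditional free energy densities. The bound three is attained within the convex class. For every large $p$ we also find an open set of densities on which all entropy maximizers have exactly three blocks, so the two-block picture is false. The results apply equally to undirected star models.
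\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}
Two nodes of a directed network may be linked in one direction, in both, or not at all. The frequency of two-way links, known as reciprocity, is a basic descriptor of social, email and trade networks, see e.g. Holland and Leinhardt \cite{Holland} and Garlaschelli and Loffredo \cite{Garlaschelli}. This frequency does not tell us whether mutual ties are spread evenly or concentrated at a few nodes. That information is carried by the density of \emph{reciprocal stars}, and we ask how complicated a typical large network becomes once this density is controlled as well.

Let $X=(X_{ij})$ be the adjacency matrix of a loopless directed graph on $n$ vertices. Its \emph{reciprocal graph} is the undirected graph $Z_{ij}=X_{ij}X_{ji}$. Our statistics are
\begin{equation}
e(X)=\frac1{n^2}\sum_{i,j}X_{ij},\quad
r(X)=\frac1{n^2}\sum_{i,j}Z_{ij},\quad
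s(X)=\frac1n\sum_iV\Big(\frac1n\sum_jZ_{ij}\Big).
\end{equation}
Throughout, $V$ is \emph{admissible}, meaning that $V\in C^2[0,1]$ and $V',V''>0$ on $(0,1)$. The main example is $V(d)=d^p$ with $p\ge2$, for which $s(X)$ is the reciprocal $p$-star density.

Large reciprocal graphs are described by \emph{graphons}, that is, symmetric measurable functions $g:[0,1]^2\to[0,1]$, see Lov\'asz \cite{Lov}. We ignore null sets and write
\begin{equation}
d_g(x)=\int_0^1g(x,y)\,dy,\quad r(g)=\int d_g,\quad s(g)=\int V(d_g),\quad H(g)=\iint h(g),
\end{equation}
where $h(u)=-u\log u-(1-u)\log(1-u)$. A graphon has $k$ \emph{podes}, or blocks, if $k$ is the least size of a partition of $[0,1]$ such that $g$ is constant on each product of two parts. It is \emph{bipodal} if $k=2$ and \emph{tripodal} if $k=3$.

Yin and Zhu \cite{YinZhu} computed the limiting entropy and free energy densities for the pair $(e,r)$. With reciprocal stars added, they obtained variational problems over all graphons and argued that the grand canonical maximizers have finitely many podes. Their argument follows Kenyon et al. \cite{KRRS}, who proved finiteness for the undirected microcanonical $p$-star model. The bound in \cite{KRRS} comes from compactness, depends on $p$ and has no explicit value. Alvarado et al. \cite{Alvarado} have recently announced finiteness for almost all values of general subgraph constraints.

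Bipodality has been proved just above the Erd\H{o}s-R\'enyi curve for $r\ne(p-1)/p$ by Kenyon et al. \cite{KRRSII}, and in further open regions for $p=2$ by Radin and Sadun \cite{RadinSadun}. Simulations for $p=2$ find it everywhere \cite{KRRS}. The survey of Radin \cite[Section 4.2]{Radin} describes every star model as having a unique bipodal maximizer at all interior points off one curve. For the canonical ensemble, see Kenyon and Yin \cite{KenyonYin}, and see Zhu \cite{Zhu} and Fang et al. \cite{Fang} on when the maximizer is constant. We know of no earlier numerical bound on the number of podes that holds on the whole phase space, even for $p=2$.

We prove that each hard constraint on the graphon adds at most two podes.
\begin{center}
\begin{tabular}{ccc}
ensemble & constraints on $g$ & number of podes\\ \hline
grand canonical & $0$ & $1$\\
canonical & $1$ & at most $3$\\
microcanonical & $2$ & at most $5$
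\end{tabular}
\end{center}
The proof varies the sizes of the podes. With $2m$ podes there is an $m$-dimensional space of variations that raise the Lagrangian at second order, and each constraint removes only one dimension.

Section \ref{micro} treats the microcanonical ensemble and gives the bound five, together with a formula for the limiting entropy density (Theorem \ref{five}). Section \ref{canonical} gives the bound three for the canonical ensembles (Theorem \ref{three}) and shows that it is attained (Proposition \ref{sharp}). Section \ref{large} returns to the microcanonical ensemble and exhibits a tripodal region for every large $p$ (Theorem \ref{tripodal} and Corollary \ref{open}). Section \ref{discussion} covers the grand canonical ensemble and lists what remains open.

\section{The microcanonical ensemble}
\label{micro}
Let $\mathbb P_n$ and $\mathbb E_n$ refer to a uniformly chosen directed graph. The \emph{limiting entropy density} is
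\begin{equation}
\lambda(\epsilon,r,s)=\lim_{\delta\to0}\lim_{n\to\infty}\frac1{n^2}\log\mathbb P_n\big(|e(X)-\epsilon|,\,|r(X)-r|,\,|s(X)-s|<\delta\big),
\end{equation}
where the inner limit may be read as either an upper or a lower limit. Put $s_+(r)=\max\{s(g):r(g)=r\}$, and for $V(r)\le s\le s_+(r)$ put
\begin{equation}\label{var}
H^*(r,s)=\max\{H(g):r(g)=r,\ s(g)=s\}.
\end{equation}
The maximizers are called \emph{optimal}. For $V(d)=d^p$, Reiher and Wagner \cite{RW} proved that
\begin{equation}\label{RW}
s_+(r)=\max\{r^{(p+1)/2},\ \eta+(1-\eta)\eta^p\},\qquad \eta=1-\sqrt{1-r}.
\end{equation}

We recall how $\lambda$ reduces to \eqref{var}, as in \cite[Section 5]{YinZhu}. By Chatterjee and Varadhan \cite{CV}, a uniform undirected graph obeys a large deviation principle with speed $n^2$ and lower semicontinuous rate $\frac12(\log2-H)$ on the compact space of graphons under the cut metric. Both $r$ and $s$ are continuous in that metric. A graph $Z$ with $m$ edges is the reciprocal graph of exactly $2^j\binom{\binom n2-m}{j}$ directed graphs with $j$ one-way links, and these have $e-r=j/n^2$. By Stirling's formula, $(e,r,s)$ obeys a large deviation principle with rate $-\lambda$, where
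\begin{align}
\lambda(\epsilon,r,s)&=\kappa(\epsilon,r)+\tfrac12H^*(r,s),\label{split}\\
\kappa(\epsilon,r)&=\frac{1-r}2\,h\Big(\frac{2(\epsilon-r)}{1-r}\Big)+(\epsilon-r-1)\log2.\nonumber
\end{align}
This holds for $r\le\epsilon\le(1+r)/2$ and $V(r)\le s\le s_+(r)$, and $\lambda=-\infty$ elsewhere. Our task is to analyze $H^*$. Write
\[
L(t)=\log(1+e^t),\qquad \sigma(t)=L'(t)=\frac{e^t}{1+e^t}.
\]

\begin{theorem}\label{five}
Let $0<r<1$ and $V(r)<s<s_+(r)$. Every optimal graphon has at most five podes, and its values have the form $\sigma(\theta_i+\theta_j)$. Consequently, for $r\le\epsilon\le(1+r)/2$,
\begin{equation}\label{formula}
\lambda(\epsilon,r,s)=\kappa(\epsilon,r)+\frac12\max\sum_{i,j=1}^5c_ic_j\,h\big(\sigma(\theta_i+\theta_j)\big).
\end{equation}
The maximum is over $\theta\in\mathbb R^5$ and probability vectors $c\in\mathbb R^5$ such that the numbers $d_i=\sum_jc_j\sigma(\theta_i+\theta_j)$ satisfy $\sum_ic_id_i=r$ and $\sum_ic_iV(d_i)=s$.
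\end{theorem}

We first note that the star constraint may be relaxed to an inequality:
\begin{equation}\label{relax}
H(f)\le H^*(r,s)\quad\text{whenever}\quad r(f)=r,\ \ s(f)\ge s\ge V(r).
\end{equation}
Indeed, the segment from $f$ to the constant graphon $r$ contains a graphon with densities $(r,s)$, and by concavity its entropy is at least $H(f)$.

The next lemma is the Euler-Lagrange equation. For $p$-stars it is due to Kenyon et al. \cite{KRRS}, whose idea we use in Case 2; see also Chatterjee et al. \cite{CDS}. We include a proof that covers all admissible $V$.

\begin{lemma}\label{EL}
Let $g$ be optimal and nonconstant with $H(g)>0$, and let $d=d_g$. There are $\alpha\in\mathbb R$ and $\beta>0$ such that
\begin{equation}
g(x,y)=\sigma(\theta(x)+\theta(y)),\qquad\theta=\alpha+\beta V'(d).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{EL}]
Write $r=r(g)\in(0,1)$ and $s=s(g)$. The constant $r$ has larger entropy than $g$, so $s>V(r)$ and $d$ is nonconstant. Let $K(x,y)=V'(d(x))+V'(d(y))$. By convexity, every graphon $f$ satisfies
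\begin{equation}\label{tangent}
s(f)\ge s+\tfrac12\iint K(f-g).
\end{equation}
By \eqref{relax}, $g$ therefore maximizes $H$ under the linear constraints $r(f)=r$ and $\iint Kf=\iint Kg$.

\emph{Case 1: some $f$ has $r(f)=r$ and $\iint Kf>\iint Kg$.} By \eqref{tangent}, the constant $r$ gives the opposite strict inequality. Using also the constants $0$ and $1$, we see that $(r,\iint Kg)$ is interior to the convex set of all pairs $(r(f),\iint Kf)$. The maximal entropy is a concave function of this pair, so it has a supergradient there. Hence, for some $\alpha$ and $\beta$, the graphon $g$ maximizes $\iint[h(f)+(2\alpha+\beta K)f]$ without constraints. Pointwise maximization gives $g=\sigma(2\alpha+\beta K)$. Now $d(x)=\int\sigma(\theta(x)+\theta(y))\,dy$ is an increasing function of $\theta(x)$. Since $d$ is nonconstant and $V'$ is increasing, $\beta>0$.

\emph{Case 2: $g$ maximizes $\iint Kf$ subject to $r(f)=r$.} We show that this is impossible. For some $K_0$ we have $g=1$ on $\{K>K_0\}$ and $g=0$ on $\{K<K_0\}$. As $K$ is nonconstant, the set $\Omega=\{g\in\{0,1\}\}$ has positive measure.

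By Fubini's theorem, $\{K=K_0\}$ is a countable union of rectangles $A\times B$, where $A$ and $B$ are level sets of $d$ of positive measure. On each of them $g$ is constant, since otherwise the conditional expectation of $g$ given $(d(x),d(y))$ would have the same degrees and larger entropy. As $H(g)>0$, the constant lies in $(0,1)$ on one such rectangle, and then $0<d<1$ on $A$.

Let $\varphi$ equal $1$ and $-1$ on two halves of $A$ and $0$ elsewhere. For small $\delta>0$ set
\[
g_\delta(x,y)=g(x,y)+\delta\big(\varphi(x)1_B(y)+1_B(x)\varphi(y)\big).
\]
Its degree function is $d+\delta|B|\varphi$. Thus $r(g_\delta)=r$, $H(g_\delta)=H(g)-O(\delta^2)$, and $s(g_\delta)\ge s+c\delta^2$ for some $c>0$. Let $f=(1-\gamma\delta^2)g_\delta+\gamma\delta^2r$ with $\gamma=c/\max V'$, so that $r(f)=r$ and $s(f)\ge s$. Off $\Omega$, concavity gives $h(f)\ge h(g_\delta)-O(\delta^2)$. On $\Omega$, $h(g_\delta)=0$ while $h(f)$ is at least a positive multiple of $\delta^2\log(1/\delta)$. So $H(f)>H(g)$ for small $\delta$, contradicting \eqref{relax}.
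\end{proof}

\begin{lemma}\label{inertia}
For any $\theta_1<\dots<\theta_{2m}$, the form $Q(\nu)=\sum_{i,j}\nu_i\nu_jL(\theta_i+\theta_j)$ is positive definite on some $m$-dimensional subspace of $N=\{\nu:\sum_i\nu_i=0\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inertia}]
We first show that $Q$ is nondegenerate on $N$. If $\nu\in N$ is $Q$-orthogonal to $N$, then $y\mapsto\sum_j\nu_j\log(1+ye^{\theta_j})$ takes the same value at the $2m$ points $y=e^{\theta_i}$. By Rolle's theorem its derivative
\[
\sum_j\frac{\nu_j}{y+e^{-\theta_j}}
\]
has $2m-1$ zeros. Over a common denominator the numerator has degree at most $2m-2$, because $\sum_j\nu_j=0$. So the derivative vanishes identically and $\nu=0$.

The increasing $2m$-tuples form a connected set, so the signature of $Q$ on $N$ is the same for all of them. Choose a tuple with $\theta_{2m+1-i}=-\theta_i$, and consider the $m$-dimensional space of vectors with $\nu_{2m+1-i}=-\nu_i$. For a nonzero such vector, $f(u)=\sum_{i:\theta_i>u}\nu_i$ is nonzero, compactly supported and even. Since $\sum_i\nu_i\varphi(\theta_i)=\int\varphi'f$ for smooth $\varphi$,
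\[
Q(\nu)=\iint L''(u+v)f(u)f(v)\,du\,dv=\iint L''(u-v)f(u)f(v)\,du\,dv.
\]
This is positive because $L''$ is the logistic density, whose Fourier transform $\pi\xi/\sinh(\pi\xi)$ is positive.
\end{proof}

The following proposition serves all three ensembles. Its proof reweights the vertices, a device familiar from Motzkin and Straus \cite{MS}.

\begin{proposition}\label{count}
Let $\ell\in\{0,1,2\}$ and $b_1,b_2\in\mathbb R$. Suppose that a nonconstant graphon $g$ with $H(g)>0$ maximizes $H+b_1r+b_2s$ subject to prescribed values of $\ell$ of the two functionals $r,s$. Then the function $\theta$ of Lemma \ref{EL} takes at most $2\ell+1$ values $\theta_i$. Moreover, if $c_i$ and $d_i$ are the size and degree of the pode $\{\theta=\theta_i\}$, then
\begin{equation}\label{weights}
\sum_jc_jL(\theta_i+\theta_j)+\beta\big(V(d_i)-d_iV'(d_i)\big)\quad\text{does not depend on }i.
\end{equation}
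\end{proposition}

\begin{proof}[Proof of Proposition \ref{count}]
The graphon $g$ is optimal for its own densities, so Lemma \ref{EL} applies. Put $t(x,y)=\theta(x)+\theta(y)$ and $J=H+2\alpha r+2\beta s$.

\emph{A family of competitors.} Take disjoint sets $A_1,\dots,A_k$ of positive measure. For small $\nu\in\mathbb R^k$ with $\sum_i\nu_i=0$, the function
\[
\omega=1+\sum_i\nu_i\frac{1_{A_i}}{|A_i|}
\]
is a positive probability density. For $u,v\in\mathbb R$, consider the kernel $\sigma(u+(1+v)t)$ on $([0,1],\omega\,dx)$. A monotone change of variable turns it into a graphon, which is $g$ when $(\nu,u,v)=0$. On this family $H$, $r$ and $s$ are $C^2$ functions of $(\nu,u,v)$.

Since $h'(\sigma(t))=-t$, the first variations at the origin in the direction $(0,u,v)$ are
\begin{equation}\label{gram}
\dot r=\iint\sigma'(t)(u+vt),\qquad 2\alpha\dot r+2\beta\dot s=\iint\sigma'(t)\,t\,(u+vt)=-\dot H.
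\end{equation}
The matrix of these two linear forms is the Gram matrix of $1$ and $t$ for the weight $\sigma'(t)$. It is invertible because $t$ is nonconstant, so $\partial(r,s)/\partial(u,v)$ is invertible too.

The $\ell$ constraints are therefore regular at the origin. The Lagrangian of the constrained problem has the form $H+b_1'r+b_2's$, and its stationarity in $(u,v)$ forces $(b_1',b_2')=(2\alpha,2\beta)$ by \eqref{gram}. Thus the Lagrangian is $J$. By the first and second order conditions for a constrained maximum, $\nabla J(0)=0$, and the Hessian of $J$ is negative semidefinite on the common kernel $T$ of the differentials of the $\ell$ constraints.

\emph{A quadratic lower bound.} Set $u=v=0$. The degree function becomes $d_\omega(x)=\int g(x,y)\omega(y)\,dy$. As $V$ is convex and $\beta>0$,
\[
\alpha d_\omega+\beta V(d_\omega)\ge\theta\,d_\omega+\beta\big(V(d)-dV'(d)\big).
\]
Integrate this against $2\omega$, add the entropy, and use $h(\sigma(t))+t\sigma(t)=L(t)$. We get
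\begin{equation}\label{lower}
J(\nu,0,0)\ge P(\nu):=\iint L(t)\,\omega(x)\omega(y)+2\beta\int\big(V(d)-dV'(d)\big)\omega,
\end{equation}
with equality at $\nu=0$. Here $P$ is a quadratic polynomial. Its quadratic part is $\bar Q(\nu)=\sum_{i,j}\nu_i\nu_j\bar L_{ij}$, where $\bar L_{ij}$ is the average of $L(t)$ over $A_i\times A_j$. Since $J-P$ has a minimum at $\nu=0$, we have $\nabla P(0)=0$, and the second derivative of $J$ along $(\nu,0,0)$ is at least $2\bar Q(\nu)$.

\emph{Counting.} Suppose the essential range of $\theta$ contains $2\ell+2$ distinct points $\theta_i$. Take $A_i=\{|\theta-\theta_i|<\delta\}$. As $\delta\to0$ we have $\bar L_{ij}\to L(\theta_i+\theta_j)$. By Lemma \ref{inertia}, for small $\delta$ the form $\bar Q$ is positive definite on an $(\ell+1)$-dimensional subspace of $N$. That subspace contains some $\nu\ne0$ with $(\nu,0,0)\in T$. The second derivative of $J$ in this direction is positive, a contradiction.

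So $\theta$ takes at most $2\ell+1$ values. Finally, when the $A_i$ are the podes, the equation $\nabla P(0)=0$ is \eqref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
An optimal graphon is nonconstant because $s>V(r)$. Some proper convex combination of the constant $r$ and a graphon attaining $s_+(r)$ has densities $(r,s)$, so $H^*(r,s)>0$. Proposition \ref{count} with $\ell=2$ gives the first assertion. Every pair $(c,\theta)$ allowed in \eqref{formula} defines a feasible graphon, and the optimal ones are among them. Hence \eqref{formula} follows from \eqref{split}.
\end{proof}

\begin{remark}
The two boundary curves are explicit. At $s=V(r)$ we have $H^*=h(r)$, and \eqref{split} becomes the entropy formula of Yin and Zhu \cite{YinZhu} for $(e,r)$. At $s=s_+(r)$ with $0<r<1$ we have $H^*=0$. Otherwise Lemma \ref{EL} and the invertibility in \eqref{gram} would let us increase $s$ at fixed $r$.
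\end{remark}

\section{The canonical ensemble}
\label{canonical}
We now fix one density and weight the other two exponentially, with parameters $\beta_1,\beta_2,\beta_3$ attached to $e,r,s$. Fixing the edge density gives the \emph{limiting conditional free energy density}
\[
\phi(\epsilon,\beta_2,\beta_3)=\lim_{\delta\to0}\lim_{n\to\infty}\frac1{n^2}\log\mathbb E_n\Big[e^{n^2(\beta_2r(X)+\beta_3s(X))}1_{|e(X)-\epsilon|<\delta}\Big].
\]
Define $\psi(\beta_1,r,\beta_3)$ and $\zeta(\beta_1,\beta_2,s)$ in the same way by fixing $r$ and $s$ respectively. From $\max_u\{h(u)+ut\}=L(t)$ we obtain
\begin{equation}\label{affine}
\max_\epsilon\{\beta_1\epsilon+\kappa(\epsilon,r)\}=\gamma_0+\gamma_1r,
\end{equation}
where $\gamma_0=\frac12\log(1+2e^{\beta_1})-\log2$ and $\gamma_1=\beta_1-\frac12\log(1+2e^{\beta_1})$. Varadhan's lemma \cite{DZ} and \eqref{split} then give
\begin{align}
\phi&=\max_{2\epsilon-1\le r(g)\le\epsilon}\big\{\kappa(\epsilon,r(g))+\beta_2r(g)+\beta_3s(g)+\tfrac12H(g)\big\},\label{phi}\\
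\psi&=\gamma_0+\gamma_1r+\max_{r(g)=r}\big\{\beta_3s(g)+\tfrac12H(g)\big\},\label{psi}\\
\zeta&=\gamma_0+\max_{s(g)=s}\big\{(\gamma_1+\beta_2)r(g)+\tfrac12H(g)\big\}.\label{zeta}
\end{align}

\begin{theorem}\label{three}
For all real $\beta_1,\beta_2,\beta_3$ and all feasible values of the fixed density, every maximizer in \eqref{phi}, \eqref{psi} or \eqref{zeta} is either constant or has at most three podes with values $\sigma(\theta_i+\theta_j)$. The three maxima may thus be restricted to these graphons.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{three}]
A maximizer $g$ in \eqref{phi} is also one in \eqref{psi} for $r=r(g)$, so we need only treat \eqref{psi} and \eqref{zeta}. Let $g$ be a nonconstant maximizer and let $r=r(g)\in(0,1)$. By Proposition \ref{count} with $\ell=1$, it suffices to show that $H(g)>0$.

Suppose instead that $g$ takes only the values $0$ and $1$. For small $\delta>0$ let $f=(1-\delta)g+\delta\tau$ with $\tau\in[0,1]$. We have $f\le g$ at $\tau=0$ and $f\ge g$ at $\tau=1$. Both $r$ and $s$ are monotone functionals, so some $\tau$ preserves the constraint. The two densities change by $O(\delta)$, whereas
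\[
H(f)=(1-r)h(\delta\tau)+r\,h(\delta(1-\tau))\ge\min\{r,1-r\}\,h(\delta/2).
\]
Since $h(\delta/2)/\delta\to\infty$, the graphon $f$ beats $g$ for small $\delta$, a contradiction.
\end{proof}

The bound cannot be lowered, even when $s$ is a finite linear combination of reciprocal edge and star densities. The function $V_0$ and the shape of the test graphon below come from an extremal example of Reiher and Wagner \cite[Example 2.2]{RW}.

\begin{proposition}\label{sharp}
There is an admissible polynomial $V$ such that, for $r=9/25$ and $\beta_3\ge27$, every maximizer in \eqref{psi} is tripodal.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $V_0(d)=\max\{0,\,d-\frac15,\,2d-\frac45\}$. Take disjoint sets of sizes $0.3$ and $0.45$, join the first completely to itself and to the second, and add no other edges. This graphon has $r=9/25$ and
\[
\int V_0(d)=0.3\,V_0(0.75)+0.45\,V_0(0.3)=0.255.
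\]

Now consider a graphon with $r=9/25$ and at most two podes. Let $A$ be a pode of largest degree, $u=|A|$ and $M=\int_Ad$. According to the affine piece of $V_0$ that applies on each pode, $\int V_0(d)$ is one of
\[
0,\quad r-\tfrac15,\quad 2r-\tfrac45,\quad M-\tfrac u5,\quad 2M-\tfrac{4u}5,\quad r-\tfrac15+M-\tfrac{3u}5.
\]
We use the bounds $M\le u$ on $[0,\frac15]$, $M\le(r+u^2)/2$ on $[\frac15,\frac35]$, and $M\le r$ on $[\frac35,1]$. Each is convex in $u$, so it is enough to evaluate the six expressions at $(u,M)=(0,0)$, $(\frac15,\frac15)$, $(\frac35,\frac9{25})$ and $(1,\frac9{25})$. The largest value is $0.24$.

A Bernstein polynomial of $V_0$ of high degree, plus a small positive multiple of $d^2$, is an admissible $V$ with $|V-V_0|\le0.001$. For this $V$ the test graphon gains at least $0.013\beta_3$ in \eqref{psi} over every graphon with at most two podes. It loses at most $\frac12\log2<0.013\cdot27$ in entropy. Theorem \ref{three} completes the proof.
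\end{proof}

\section{Another look at the microcanonical ensemble}
\label{large}
In this section $V(d)=d^p$, and we show that two podes are not enough when $p$ is large. In the edge-triangle model, tripodal graphons that beat a conjectured bipodal one were found by Neeman et al. \cite{NRS} and studied further by DiCarlo and Sadun \cite{DS}. Those lie below the Erd\H{o}s-R\'enyi curve, a region that star models do not have. Ours lie near the complete graph.

Put
\[
C(a)=a(1-e^{-a}),\qquad\rho(a)=\tfrac12a^2-C(a).
\]
The function $C$ is strictly increasing. Since $\rho(0)=0$ and $\rho'(a)=(a-1)(1-e^{-a})$, there is $a_0\in(1,2)$ such that $\rho\le0$ on $[0,a_0]$, while $\rho$ and $\rho'$ are positive on $(a_0,\infty)$.

\begin{theorem}\label{tripodal}
Fix $a>a_0$ and $z>0$. Let $p\to\infty$ along a sequence of integers, and suppose that
\begin{equation}\label{scaling}
\tfrac12p^2(1-r_p)\to R:=\tfrac12a^2+z,\qquad p(1-s_p)\to S:=C(a)+z.
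\end{equation}
For all large $p$, we have $r_p^p<s_p<s_+(r_p)$ and every optimal graphon at $(r_p,s_p)$ is tripodal. Its podes have sizes $1-O(1/p)$, $(a+o(1))/p$ and $o(1/p)$, and on them $p(1-d)$ tends to $0$, $a$ and $\infty$ respectively. Moreover,
\begin{equation}\label{asympt}
H^*(r_p,s_p)=(2z+o(1))\frac{\log p}{p^2}.
\end{equation}
\end{theorem}

\begin{remark}
The missing reciprocal edges have two tasks. Some must be packed into a small clique to keep the star density high, and these carry negligible entropy. The others join a still smaller set of vertices sparsely to the bulk, and each carries entropy about $\log p$. Attaching the second kind to the clique would lower the star density, so the two tasks go to different podes.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tripodal}]
We pass to the complement and rescale. For $x,y\in[0,p]$ let
\[
w(x,y)=1-g\Big(\frac xp,\frac yp\Big),\quad D(x)=\int_0^pw(x,y)\,dy,\quad F_p(D)=1-\Big(1-\frac Dp\Big)^p.
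\]
Then $D=p(1-d)$, and
\begin{equation}
\iint w=p^2(1-r(g)),\quad\int F_p(D)=p(1-s(g)),\quad\iint h(w)=p^2H(g).
\end{equation}
We have $D-D^2/2\le F_p(D)\le\min\{D,1\}$, and $F_p(D)\to1-e^{-D}$ locally uniformly. For $p\ge4$, both $F_p'(D)$ and $|F_p''(D)|$ are at most $e^{-D/2}$.

If $p^2(1-r)\to b^2$ with $b\ge0$, then \eqref{RW} gives $p(1-s_+(r))\to\min\{b^2/2,C(b)\}$. This has two consequences. First, take a fixed symmetric step function with values in $[0,1]$, finite class lengths $m_i$ and degrees $D_i$. Extending it by zero to $[0,p]^2$ and letting $p\to\infty$ gives
\begin{equation}\label{RWlimit}
\sum_im_i(1-e^{-D_i})\ge\min\{\tfrac12b^2,\,C(b)\},\qquad b^2=\sum_im_iD_i.
\end{equation}
Second, $b=\sqrt{2R}$ satisfies $\rho(b)>\rho(a)=R-S$, so $C(b)<S$ and hence $s_p<s_+(r_p)$ for large $p$. Also $p(1-r_p^p)\to2R>S$, so $r_p^p<s_p$. Theorem \ref{five} therefore applies.

\emph{Step 1: a lower bound on the entropy.} Fix $b$ with $a<b<\sqrt{2R}$ and put $z'=R-b^2/2$. Split $[0,p]$ into a class of length $b$, a class of length $1/\log p$, and the remainder. Let $w=1$ within the first class, $w=q$ between the second and the third, and $w=0$ elsewhere. Choose $q$ so that $r(g)=r_p$, which gives $q\sim z'(\log p)/p$. Using $F_p\le1$ on the second class and $F_p(D)\le D$ on the third,
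\[
\limsup\int F_p(D)\le C(b)+z'=R-\rho(b)<S.
\]
So $s(g)\ge s_p$ for large $p$. Since $h(q)\ge q\log(1/q)$, we have $\frac12\iint h(w)\ge(z'+o(1))\log p$. Applying \eqref{relax} and letting $b\downarrow a$,
\begin{equation}\label{liminf}
\liminf\frac{p^2H^*(r_p,s_p)}{2\log p}\ge z.
\end{equation}

\emph{Step 2: the matching upper bound.} Take any sequence of optimal graphons. It suffices to show that every subsequence has a further subsequence along which the conclusions hold. We may thus assume that the number of podes, at most five, is constant. We may also assume that the lengths $m_i$, the values $w_{ij}$, the degrees $D_i$ and the finitely many other quantities used below converge in $[0,\infty]$. A bar denotes a limit.

Let $I_0$, $I_1$ and $I_2$ be the sets of podes with $\bar D_i=0$, $0<\bar D_i<\infty$ and $\bar D_i=\infty$. As $\sum_im_iD_i\to2R$, the podes outside $I_0$ have bounded length. In particular the largest pode, which we label $0$, lies in $I_0$, with $m_0\ge p/5$ and $D_0=O(1/p)$. Let the \emph{core} $I_*$ consist of the podes outside $I_0$ with $\bar m_i>0$. Then $I_*\subset I_1$.

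Write $R=R_0+R_1+R_2$, where $R_k$ is the limit of the part of $\frac12\iint w$ that has exactly $k$ endpoints outside $I_0$. Since $F_p(D_i)\sim D_i$ on $I_0$,
\[
S=2R_0+R_1+S_*,\qquad S_*:=\sum_{i\in I_*}\bar m_i(1-e^{-\bar D_i}).
\]
Subtracting this from $R$ gives
\begin{equation}\label{balance}
R_2-S_*=\rho(a)+R_0>0.
\end{equation}
From $h(w)\le w\log(e/w)$ and $x\log(e/x)\le1$ we get
\[
m_im_jh(w_{ij})\le m_im_jw_{ij}\log(m_im_j)+1.
\]
Lengths are at most $p$ in $I_0$ and bounded elsewhere, so
\begin{equation}\label{limsup}
\limsup\frac{p^2H^*(r_p,s_p)}{2\log p}\le2R_0+R_1=S-S_*.
\end{equation}
Together with \eqref{liminf}, this gives $S_*\le C(a)$.

The limiting step function on the core has degrees $\hat D_i=\sum_{j\in I_*}\bar m_j\bar w_{ij}\le\bar D_i$. Apply \eqref{RWlimit} to it, with $b=\sqrt{2R_2}$. The minimum there must be $C(b)$, because $S_*<R_2$. Hence
\begin{equation}\label{chain}
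C(a)\ge S_*\ge\sum_{i\in I_*}\bar m_i(1-e^{-\hat D_i})\ge C(b).
\end{equation}
By \eqref{balance}, $\rho(b)\ge R_2-S_*=\rho(a)+R_0$, so $b\ge a$. Equality therefore holds throughout \eqref{chain}, and
\begin{equation}\label{equal}
b=a,\qquad R_0=0,\qquad R_1=z,\qquad\hat D_i=\bar D_i\ \ (i\in I_*).
\end{equation}
Now \eqref{liminf} and \eqref{limsup} prove \eqref{asympt}.

\emph{Step 3: the core is a clique and $I_2$ is nonempty.} Dilate the limiting core by a factor $\tau$ near $1$. By \eqref{RWlimit},
\[
\tau\sum_{i\in I_*}\bar m_i(1-e^{-\tau\bar D_i})\ge C(\tau a),
\]
with equality at $\tau=1$. So the derivatives at $\tau=1$ agree as well. In terms of the probability weights $\pi_i=\bar m_i\bar D_i/a^2$, these two equalities say that
\[
\sum_{i\in I_*}\pi_i\frac{1-e^{-\bar D_i}}{\bar D_i}=\frac{1-e^{-a}}a,\qquad\sum_{i\in I_*}\pi_ie^{-\bar D_i}=e^{-a}.
\]
The quantity $(1-e^{-D})/D=\int_0^1(e^{-D})^y\,dy$ is a strictly concave function of $e^{-D}$. Equality in Jensen's inequality forces $\bar D_i=a$ on the core. Since $\sum_{i\in I_*}\bar m_i\bar D_i=a^2$, the core has total length $a$, and therefore $\bar w_{ij}=1$ on it.

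By \eqref{equal} the core contributes nothing to $R_1=z>0$. So some pode has $m_i\to0$ with $m_iD_i$ bounded away from $0$, and this pode lies in $I_2$. Thus $I_0$, $I_1$ and $I_2$ are all nonempty. It remains to prove that each contains only one pode.

\emph{Step 4: the multipliers.} Put $u_i=F_p'(D_i)$, $\Lambda=p\beta$ and $\mu=-2\alpha/\Lambda$, with $\alpha,\beta$ from Lemma \ref{EL}. Then $\bar u_i=e^{-\bar D_i}$, and
\begin{equation}
w_{ij}=\sigma(t_{ij}),\qquad t_{ij}=-\theta_i-\theta_j=\Lambda(\mu-u_i-u_j).
\end{equation}
We have $t_{00}\to-\infty$, while $t_{ii}\to\infty$ on the core. Hence $\Lambda\to\infty$ and $0<\mu<2$ for large $p$. Using $L(t)=L(-t)+t$, condition \eqref{weights} says that
\[
\sum_jm_jL(t_{ij})-\Lambda\big(F_p(D_i)-D_iu_i\big)
\]
does not depend on $i$. Write $t_+=\max\{t,0\}$. The inequality $0\le L(t)-\sigma(t)t_+\le2\sigma(t)$ gives
\begin{equation}\label{Lsum}
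\sum_jm_jL(t_{ij})=\sum_jm_jw_{ij}(t_{ij})_++O(D_i).
\end{equation}
Taking $i=0$ shows that the common value is $o(\Lambda)$. So for every $i$,
\begin{equation}\label{G}
\frac1\Lambda\sum_jm_jL(t_{ij})\to G(\bar D_i),\qquad G(D):=1-(1+D)e^{-D},\quad G(\infty):=1.
\end{equation}

For a core pode, only the core contributes to the limit, by \eqref{equal} and \eqref{Lsum}. Thus $a(\bar\mu-2e^{-a})=G(a)$, which gives
\begin{equation}\label{mu}
2e^{-a}<\bar\mu=C'(a)/a<1.
\end{equation}
In particular $t_{ij}<0$ for large $p$ whenever $j\in I_0$.

Next let $i\notin I_0$ be any pode with $D_i=o(\Lambda)$. In \eqref{Lsum}, the podes in $I_0$ contribute zero and those of vanishing length contribute $o(\Lambda)$. So \eqref{G} becomes
\[
\big(1-e^{-a}-ae^{-\bar D_i}\big)_+=G(\bar D_i).
\]
This fails for $\bar D_i=\infty$. For finite $\bar D_i>0$ it implies $e^{\bar D_i-a}=1+\bar D_i-a$, that is, $\bar D_i=a$. Hence $\bar D_i=a$ on all of $I_1$, and $D_i/\Lambda$ is bounded away from $0$ on $I_2$. Since $\sigma\le L$, \eqref{G} also gives $D_i=O(\Lambda)$ for all $i$.

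Finally, fix $l\in I_2$. Podes outside $I_0$ have bounded length, so
\[
D_l\le O(1)+p\,e^{\Lambda(\bar\mu-1+o(1))}.
\]
As $D_l\to\infty$ and $\bar\mu<1$, we get $\Lambda=O(\log p)$.

\emph{Step 5: one pode of each kind.} Suppose that distinct podes $i,i'$ lie in the same set $I_k$. Their degrees differ by Lemma \ref{EL}, say $D_i<D_{i'}$. Let $\tau=\Lambda(u_i-u_{i'})$, so that $t_{i'j}=t_{ij}+\tau$. Then
\[
\tau\le\Lambda e^{-D_i/2}(D_{i'}-D_i),\qquad D_{i'}-D_i\le\tau W,
\]
where $W=\max_{0\le y\le\tau}\sum_jm_j\sigma'(t_{ij}+y)$. Consequently
\begin{equation}\label{contract}
1\le\Lambda e^{-D_i/2}\,W.
\end{equation}
We show that the right side tends to $0$ in each case. Note that $W\le D_{i'}$ because $\sigma'\le\sigma$, and that $\sigma(t+y)\le e^{|y|}\sigma(t)$.

In $I_0$, we have $|t_{i'j}-t_{0j}|=o(\Lambda)=o(\log p)$. So $D_{i'}\le p^{o(1)}D_0\le p^{-1+o(1)}$, and $\Lambda W\to0$.

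In $I_2$, we have $\Lambda=O(D_i)$, so $\tau\le\Lambda e^{-D_i/2}\to0$ and $D_{i'}\le2D_i$. The right side of \eqref{contract} is $O(D_i^2e^{-D_i/2})$, which tends to $0$.

In $I_1$, \eqref{mu} gives a constant $c>0$ with $t_{ij}\ge c\Lambda$ for all $j\notin I_0$. These podes contribute $O(e^{-c\Lambda})$ to $W$. For $j\in I_0$ we compare with the pode $l\in I_2$. As $t_{lj}<0$,
\[
w_{i'j}\le e^{t_{i'j}}\le2w_{lj}\,e^{-\Lambda(u_{i'}-u_l)},\qquad u_{i'}-u_l\to e^{-a}.
\]
These podes contribute at most $2D_l\,e^{-\Lambda(e^{-a}+o(1))}$ to $W$, and $D_l=O(\Lambda)$. Again $\Lambda W\to0$.

Each case contradicts \eqref{contract}. So there are exactly three podes, with the sizes and degrees found in Steps 2 and 3.
\end{proof}

\begin{corollary}\label{open}
For every sufficiently large $p$, there is a nonempty open set of feasible pairs $(r,s)$ on which every optimal graphon of the $p$-star model is tripodal.
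\end{corollary}

\begin{proof}[Proof of Corollary \ref{open}]
For $(a,z)\in[2,3]\times[1,2]$ let
\[
r=1-\frac{a^2+2z}{p^2},\qquad s=1-\frac{C(a)+z}p.
\]
The Jacobian of this map is a nonzero multiple of $\rho'(a)$, so its image has nonempty interior. Suppose that feasibility or tripodality fails at some $(a_p,z_p)$ for infinitely many $p$. Along a convergent subsequence \eqref{scaling} holds, contradicting Theorem \ref{tripodal}.
\end{proof}

\section{Further discussion}
\label{discussion}
We have bounded the number of podes under two constraints and under one. With no constraint, \eqref{split} and \eqref{affine} give the \emph{limiting free energy density}
\begin{align*}
\chi(\beta_1,\beta_2,\beta_3)&:=\lim_{n\to\infty}\frac1{n^2}\log\sum_Xe^{n^2(\beta_1e(X)+\beta_2r(X)+\beta_3s(X))}\\
&=\gamma_0+\log2+\max_g\big\{(\gamma_1+\beta_2)r(g)+\beta_3s(g)+\tfrac12H(g)\big\}.
\end{align*}
A nonconstant maximizer would have positive entropy, as in the proof of Theorem \ref{three}, and Proposition \ref{count} with $\ell=0$ rules it out. Hence
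\begin{equation}
\chi=\tfrac12\log(1+2e^{\beta_1})+\max_{0\le u\le1}\big\{(\gamma_1+\beta_2)u+\beta_3V(u)+\tfrac12h(u)\big\}.
\end{equation}
The maximizers shown to be multipodal at the end of \cite{YinZhu} thus have a single pode. For $p$-stars this also follows from Chatterjee and Diaconis \cite{CD} once \eqref{affine} is observed, and we record it to complete the hierarchy.

Several questions remain open. Let $M_p$ be the largest number of podes of an optimal graphon at an interior point of the $p$-star model. We have shown that $2\le M_p\le5$ for all $p$, and that $M_p\ge3$ for large $p$. We do not know whether four or five podes ever occur, or whether $M_2=2$ as the simulations of \cite{KRRS} suggest. Our proof of Corollary \ref{open} gives no explicit threshold for $p$. Reciprocal triangles are also not covered, since \eqref{lower} relies on $s$ being a convex functional of the degrees.

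\end{document}
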